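\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\G}{{\sf G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sa}{{\sf a}}
\newcommand{\sbb}{{\sf b}}
\newcommand{\sss}{{\sf s}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Balanced Ising measures and spin glasses]{Balanced Ising measures and spin glasses\\ on random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Condition the ferromagnetic Ising measure on a random $d$-regular graph with $n$ vertices to have no dominating spin. We show that whenever $d\tanh^3\beta$ is below a universal constant, its free energy density converges, to the same limit as for the antiferromagnet and for the $\pm1$ spin glass. This is the positive temperature form of the Zdeborov\'a--Boettcher conjecture. It was known up to the reconstruction threshold $(d-1)\tanh^2\beta=1$, where all three limits equal the Bethe value. For large $d$ our range of $\beta$ is longer by a factor of order $d^{1/6}$, and reaches deep into the glassy phase in which the Bethe prediction is false. At zero temperature we deduce that the minimum bisection and the maximum cut add up to the number of edges, within an error $O(n\log^3d)$ in place of the earlier $o(\sqrt d)\,n$. We also find the exponential cost of an intermediate state between the free and wired phases of the Potts model. The exact identity at zero temperature remains open.
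\end{abstract}
\maketitle

\section{Introduction}

Given a finite graph $\G=(V,E)$, couplings $J\in\{-1,1\}^E$ and $\beta\ge0$, the Ising measure on $\G$ is
\[
\mu_{\G}^{\beta,J}(\sigma):=\frac1{Z_{\G}(\beta,J)}\exp\Big\{\beta\sum_{uv\in E}J_{uv}\sigma_u\sigma_v\Big\},\qquad\sigma\in\{-1,1\}^V .
\]
For $J\equiv1$ this is the ferromagnetic two-state Potts measure at inverse temperature $2\beta$ and zero field. We study it on random regular graphs, conditioned on neither spin being in the majority, by comparing it with two frustrated models.

\begin{dfn}[Balanced ferromagnet, antiferromagnet and spin glass]\label{dfn:models}
Fix $d\ge3$. For $dn$ even, let $\G_n=([n],E_n)$ be a uniformly chosen simple $d$-regular graph. Call $\sigma\in\{-1,1\}^n$ \emph{balanced} if $|\sum_v\sigma_v|\le1$. With $J$ a vector of independent uniform signs, set
\[
Z_n^{\rm bal}(\beta):=\sum_{\sigma\text{ balanced}}e^{\beta\sum_{uv\in E_n}\sigma_u\sigma_v},\qquad
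Z_n^{\rm af}(\beta):=Z_{\G_n}(\beta,-1),\qquad Z_n^{\rm sg}(\beta):=Z_{\G_n}(\beta,J).
\]
Let ${\sf MinBis}(\G_n)$ be the least number of edges $uv$ with $\sigma_u\ne\sigma_v$ over balanced $\sigma$, and let ${\sf MaxCut}(\G_n)$ be the largest such number over all $\sigma$.
\end{dfn}

The pure states of ferromagnets on $\G_n$ are well understood. For the Ising model, the Bethe prediction for the free energy is proved in \cite{DM}, and the local weak limits are found in \cite{MMS}. Basak, Dembo and Sly \cite{BDS} determine these limits for Potts measures, and show that in the ordered phase, conditioning on the dominant color selects the corresponding wired state on the regular tree. On the critical line, the limit points are mixtures of the free and the wired states \cite{BDS,DZ}.

Much less is known about the configurations that lie \emph{between} pure states. They form the bottlenecks of the Glauber dynamics, and at $\beta=\infty$ they pose the minimum bisection problem. The replica symmetric heuristic assigns to the balanced ferromagnet the free state on the tree, whose Bethe functional is
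\[
\Phi_{\sf f}(\beta):=\log2+\frac d2\log\cosh\beta .
\]
It assigns the same value to the antiferromagnet, for which its range of validity is known.

\begin{prop}[\cite{BGT,CLMS}]\label{prop:af}
For all $d\ge3$ and $\beta\ge0$, the variables $n^{-1}\log Z_n^{\rm af}(\beta)$ converge in probability to a constant $\phi_d(\beta)$. If $(d-1)\tanh^2\beta\le1$, then $\phi_d(\beta)=\Phi_{\sf f}(\beta)$. Otherwise $\phi_d(\beta)<\Phi_{\sf f}(\beta)$.
\end{prop}

Beyond this \emph{reconstruction threshold} the antiferromagnet is glassy, and $\phi_d$ is given by a variational formula of M\'ezard--Parisi type \cite{CP}. On the basis of the cavity method, Zdeborov\'a and Boettcher \cite{ZB} predicted that the three models of Definition \ref{dfn:models} are equivalent in the glassy phase as well. In particular they conjectured that, with high probability,
\begin{equation}\label{eq:ZB}
{\sf MinBis}(\G_n)+{\sf MaxCut}(\G_n)=|E_n|+o(n),
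\end{equation}
although no relation is known that maps small bisections of a graph to its large cuts.

We know of two kinds of results in this direction. Dembo, Montanari and Sen \cite{DMS} proved that ${\sf MinBis}/n$ and ${\sf MaxCut}/n$ are $\frac d4\mp{\sf P}_*\sqrt{d/4}+o(\sqrt d)$ for large $d$, with ${\sf P}_*$ the Parisi constant. This gives \eqref{eq:ZB} with an error $o(\sqrt d)\,n$. Gheissari, Perkins and Yap \cite{GPY} proved the exact identity of the balanced and antiferromagnetic free energies up to the reconstruction threshold, by showing that the former also equals $\Phi_{\sf f}$. See \cite{MR} for constrained ferromagnets under a spectral high temperature condition.

Beyond the threshold there is no explicit value with which to compare. Moreover, the interpolation method \cite{BGT,FL,GT}, which is the main tool there, rests on a convexity that ferromagnetic interactions lack. Our first main result proves the identity in this regime.

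\begin{thm}\label{thm:main}
There is a universal constant $c_0\in(0,1)$ such that for all $d\ge3$ and $\beta\ge0$ with
\begin{equation}\label{eq:range}
d\tanh^3\beta\le c_0,
\end{equation}
both $n^{-1}\log Z_n^{\rm bal}(\beta)$ and $n^{-1}\log Z_n^{\rm sg}(\beta)$ converge in probability to $\phi_d(\beta)$.
\end{thm}

\begin{rmk}
The reconstruction threshold is at $\beta\approx d^{-1/2}$, while \eqref{eq:range} allows $\beta$ of order $d^{-1/3}$. In the scaling $\beta=\bar\beta/\sqrt d$, which leads to the Sherrington--Kirkpatrick model, the theorem thus covers every fixed $\bar\beta<\infty$ once $d$ is large. The identity is exact at each such $d$.
\end{rmk}

Our second main result concerns zero temperature. Each of the two cuts differs from $|E_n|/2$ by order $n\sqrt d$, and we show that these two deviations agree up to a polylogarithmic term.

\begin{thm}\label{thm:cuts}
There is a universal constant $C$ such that for every $d\ge3$, with probability tending to one as $n\to\infty$,
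\[
\big|\,{\sf MinBis}(\G_n)+{\sf MaxCut}(\G_n)-|E_n|\,\big|\le Cn\log^3d .
\]
\end{thm}

This falls short of \eqref{eq:ZB}. We do not know whether \eqref{eq:ZB} holds, nor whether Theorem \ref{thm:main} extends to all $\beta$.

Theorem \ref{thm:main} also applies to an intermediate state of the Potts model, which we now define.

\begin{dfn}[A half-ordered Potts state]\label{dfn:potts}
Fix an integer $q\ge3$ and $\hat\beta,B\ge0$, and put $w:=e^{\hat\beta}-1$. The Edwards--Sokal measure $\varpi_n$ on pairs $(\sigma,\eta)\in[q]^n\times\{0,1\}^{E_n}$ has weights
\[
e^{B|\sigma^{-1}(1)|}\prod_{uv\in E_n}\big(1-\eta_{uv}+w\,\eta_{uv}{\bf1}\{\sigma_u=\sigma_v\}\big).
\]
For even $n$, let $\mathcal M_n$ be the event that exactly $n/2$ vertices have color $1$, and that every $\eta$-cluster of another color has at most $\sqrt n$ vertices.
\end{dfn}

The free energy density of $\varpi_n$ converges to the larger of the Bethe functionals of the free and the wired states \cite{BDS,CH}. We denote this limit by $\widehat\Phi$.

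\begin{cor}\label{cor:potts}
Suppose that $(d-1)w<w+q-1$ and that $\beta_*:=\frac14\log\big[(1+w)(1+\frac w{q-1})\big]$ satisfies \eqref{eq:range}. Then, in probability along even $n$,
\[
\frac1n\log\varpi_n(\mathcal M_n)\longrightarrow\phi_d(\beta_*)+\frac d2\beta_*+\frac{B+\log(q-1)}2-\widehat\Phi .
\]
\end{cor}

\begin{rmk}
At $B=0$ the free and wired states coexist when $e^{\hat\beta}=(q-2)/((q-1)^{1-2/d}-1)$, see \cite{BBC}. At this point $\beta_*\sim(\log q)/(2d)$, provided $1\ll\log q\ll d$. Hence for large $d$, a small constant $c_1$, and $3\sqrt d\le\log q\le c_1d^{2/3}$, the corollary applies with $\phi_d(\beta_*)<\Phi_{\sf f}(\beta_*)$. The coexisting phases then obey the Bethe prediction, while the half-ordered state has a spin glass free energy.
\end{rmk}

\subsection{Outline of the proofs and organization of the paper}
Our proof of Theorem \ref{thm:main} makes no attempt to describe the glassy Gibbs measure. We turn the random signs into ferromagnetic ones an edge at a time, and replace the balance constraint by a quadratic penalty. In the expansion of the resulting change of free energy in replicas, all terms of even order cancel. What remains is controlled by the overlaps among an \emph{odd} number of replicas, and it suffices to show that these vanish. The even overlaps, which carry the replica symmetry breaking, never have to be computed.

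Section \ref{sec:model} sets up this interpolation and its cavity calculus. Expanding the effect of one edge in replicas is a standard device \cite{FL,GT}, as is using the invariance of the Gibbs measure under the insertion of an edge \cite{ASS,Pan}.

In Section \ref{sec:odd} we show that the odd overlaps satisfy a closed system of inequalities. A vertex with only random signs is symmetric under a gauge transformation, and we bias its edges one by one. Terms of third and higher order then contribute $O(d\tanh^3\beta)$ times the size of the odd overlaps. The first order term has the large coefficient $d\tanh\beta$, so it cannot be treated as an error. The key point is that, thanks to the penalty, it is \emph{minus a Gibbs variance}, and that this same variance bounds its effect on every other overlap.

Theorem \ref{thm:cuts} is proved in Section \ref{sec:entropy}. It requires the entropy of the spin glass to be of order $1/(d\beta^2)$, up to logarithms. We obtain this by revealing the spins gradually, as in \cite{Mon}. Two adjacent undecided spins always share some information, so undecided spins quickly become rare. This is an entropic version of the stability argument of Palmer and Pond \cite{PP}. Section \ref{sec:potts} derives Corollary \ref{cor:potts} from the rank two representation of \cite{BBC,CH}.

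Throughout, $c$ and $C$ denote positive universal constants that may change from line to line, and $O(\cdot)$ hides only such constants. The notation $o(1)$ refers to $n\to\infty$ with all other parameters fixed.

\section{An interpolating model and its cavity calculus}\label{sec:model}

In Sections \ref{sec:model} and \ref{sec:odd} we write $\theta:=\tanh\beta$ and assume that $0<\theta\le(c_0/d)^{1/3}$. By decreasing $c_0$, we may take $\theta$ below any universal constant. We work in the configuration model, whose edges form a uniform perfect matching of the half-edges $(v,i)\in[n]\times[d]$.

\begin{dfn}[The interpolating model]\label{dfn:interp}
Fix $\varsigma\in\{-1,1\}$, $\vep\in(0,1)$ and $\lambda\in[0,1)$. Give the edges independent labels: $\sa$ (absent) with probability $\vep$, $\sbb$ (biased) with probability $p:=(1-\vep)\lambda$, and $\sss$ (symmetric) otherwise. Each half-edge carries the label of its edge. Put $J_e=0$ on absent edges and $J_e=\varsigma$ on biased edges, and give the symmetric edges independent uniform signs $J_e$.

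Let $N$ be the number of biased half-edges $(v,i)$, and let $m(\sigma)$ be the average of $\sigma_v$ over them. (Empty averages are zero.) With $\ell:=(1+\varsigma)\theta$, set
\[
Z:=\sum_\sigma e^{-\ell Nm(\sigma)^2/2}\prod_{e=uv}(1+\theta J_e\sigma_u\sigma_v),\qquad\Lambda_n(\lambda):=\frac1n\E\log Z .
\]
\end{dfn}

The choice $\varsigma=1$ leads to the balanced ferromagnet. The choice $\varsigma=-1$, for which there is no penalty, leads to the antiferromagnet.

\begin{dfn}[Replicas and overlaps]
Let $\sigma^1,\sigma^2,\dots$ be independent samples from the Gibbs measure with partition function $Z$. Write $\la\cdot\ra$ for their average, and $\|F\|:=(\E\la F^2\ra)^{1/2}$. For a finite set $A$ of replicas, put $\sigma_v^A:=\prod_{l\in A}\sigma_v^l$, and let $Q_A$ be the average of $\sigma_v^A$ over the absent half-edges $(v,i)$. Abbreviate $Q_l:=Q_{\{l\}}$ and $m_l:=m(\sigma^l)$. A \emph{bulk observable} is a continuous function of finitely many of the $Q_A$ and $m_l$.
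\end{dfn}

The main step towards Theorem \ref{thm:main} is the following result, proved in Section \ref{sec:odd}.

\begin{prop}\label{prop:odd}
If $c_0$ is small enough, then for all $\varsigma\in\{-1,1\}$ and $\vep,\lambda\in(0,1)$ we have $\|m_1\|\to0$, and $\|Q_A\|\to0$ whenever $|A|$ is odd.
\end{prop}

For the rest of this section, fix $\lambda\in(0,1)$. We first describe the effect of relabelling an absent edge $uv$. With $J$ a fresh uniform sign, define
\[
\xi_\sss(\sigma):=\theta J\sigma_u\sigma_v,\qquad
\xi_\sbb(\sigma):=(1+\varsigma\theta\sigma_u\sigma_v)\,e^{-\ell m(\sigma_u+\sigma_v-m)}-1 ,
\]
where $m=m(\sigma)$. The new label $\sss$ multiplies the weight of $\sigma$ by $1+\xi_\sss$. The new label $\sbb$ also changes $Nm^2$, by
\[
\frac{(Nm+\sigma_u+\sigma_v)^2}{N+2}-Nm^2=2m(\sigma_u+\sigma_v-m)+O\Big(\frac1{N+1}\Big).
\]
It therefore multiplies the weight by $(1+\xi_\sbb)(1+O(\frac1{N+1}))$. Accordingly, for $x\in\{\sbb,\sss\}$ and a function $F$ of $r$ replicas, we put
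\[
\la F\ra_x:=\frac{\la F\prod_{l\le r}(1+\xi_x(\sigma^l))\ra}{\la1+\xi_x\ra^r}.
\]
Write $\Av_u$ for the average over $J$ and over the vertex $u$ of a uniformly chosen absent half-edge. Define $\Av_v$ in the same way.

Fix a root vertex $o$. Let $\tau=(\tau_1,\dots,\tau_d)$ be the labels of its half-edges, and let $\E^\tau$ denote expectation given these labels.

\begin{lem}\label{lem:cavity}
Let $\Psi$ be a bulk observable, $S$ a finite set of replicas, and $F:=\Psi\sigma_o^S$.
\begin{enumerate}[(a)]
\item For every $\tau$, we have $\E^\tau\la\Psi\ra=\E\la\Psi\ra+o(1)$.
\item Let $g(v)$ be a bounded function of a vertex $v$ and of the labelled graph with its couplings, which does not depend on the numbering of vertices and half-edges. For $x\in\{\sa,\sbb\}$, up to an error $o(1)$, $\E[g(o)\mid\tau_1=x]$ equals the expected average of $g(v)$ over the half-edges $(v,i)$ labelled $x$.
\item Suppose that $\tau_i=\sa$, and let $\tau'$ be obtained by changing $\tau_i$ to $x\in\{\sbb,\sss\}$. Then, taking $v=o$,
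\[
\E^{\tau'}\la F\ra=\E^\tau\Av_u\la F\ra_x+o(1).
\]
\item If no $\tau_i$ equals $\sbb$ and $|S|$ is odd, then $\E^\tau\la F\ra=o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\hat p_\tau$ be the fraction of vertices whose label vector is $\tau$. By exchangeability of the vertices, $\E^\tau\la\Psi\ra=\E[\hat p_\tau\la\Psi\ra]/\E\hat p_\tau$. A second moment computation shows that $\hat p_\tau$ converges in probability to a positive constant, which gives (a). The same argument, with half-edges in place of vertices, gives (b).

For (c) and (d), discard an event of probability $o(1)$, so that there is no loop at $o$ and each label occurs on a positive fraction of the edges. Conditioning on $\tau$ then only fixes the labels of $d$ distinct edges. Hence the model given $\tau'$ is obtained from the model given $\tau$ by relabelling the edge at $(o,i)$. This turns $\la\cdot\ra$ into $\la\cdot\ra_x$ and leaves $\Psi$ unchanged, up to errors $o(1)$ that are uniform in the spins. Neither $\la\cdot\ra$ nor $F$ depends on how the absent half-edges are paired, and this pairing is conditionally uniform. So the partner of $(o,i)$ is a uniformly chosen absent half-edge other than $(o,i)$, which proves (c).

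In case (d), reverse the couplings of all edges at $o$. This preserves their conditional law. Since $m$ does not involve $\sigma_o$, its effect on the Gibbs measure is to replace $\sigma_o$ by $-\sigma_o$. That changes the sign of $\sigma_o^S$, and changes $\Psi$ by $o(1)$. Thus $\E^\tau\la F\ra=-\E^\tau\la F\ra+o(1)$.
\end{proof}

We next expand in replicas. Write $\xi_x^A:=\prod_{l\in A}\xi_x(\sigma^l)$. Since $|\xi_x|\le C\theta$, the binomial series for $\la1+\xi_x\ra^{-r}$ yields
\begin{equation}\label{eq:expand}
\la F\ra_x=\sum_Ac_r(A)\la F\xi_x^A\ra,\qquad\text{with}\qquad\sum_A|c_r(A)|\,5^{-|A|}=(3/2)^r .
\end{equation}
Here $A$ ranges over the sets $A'\cup\{r+1,\dots,r+j\}$ with $A'\subseteq[r]$ and $j\ge0$, and $c_r(A):=\binom{-r}j$. The next lemma compares the terms of this series for the two labels.

\begin{lem}\label{lem:terms}
For every nonempty $A$,
\begin{equation}\label{eq:xi}
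\big|\xi_\sbb^A-(\varsigma\theta)^{|A|}\sigma_u^A\sigma_v^A\big|\le(C\theta)^{|A|}\sum_{l\in A}|m_l| .
\end{equation}
Further, the differences $\Delta_A:=\Av_u[\xi_\sbb^A-\xi_\sss^A]$ satisfy
\begin{align}
\big|\Delta_{\{l\}}+\theta Q_l\sigma_v^l\big|&\le C\theta|Q_l-m_l|+C\theta^2|m_l|,\label{eq:D1}\\
|\Delta_A|&\le\theta^{|A|}|Q_A|\,{\bf1}\{|A|\text{ odd}\}+(C\theta)^{|A|}\sum_{l\in A}|m_l| .\label{eq:D2}
\end{align}
\end{lem}

\begin{proof}
Since $0\le\ell\le2\theta$ and $|m|\le1$, we have
\begin{equation}\label{eq:taylor}
\xi_\sbb=\varsigma\theta\sigma_u\sigma_v-\ell m(\sigma_u+\sigma_v-m)+O(\theta^2|m|).
\end{equation}
In particular $|\xi_\sbb-\varsigma\theta\sigma_u\sigma_v|\le C\theta|m|$, and \eqref{eq:xi} follows by replacing one factor at a time.

The average $\Av_u\xi_\sss^A$ vanishes for odd $|A|$. For even $|A|$ it equals $\theta^{|A|}\sigma_v^AQ_A$, which cancels the average of the main term in \eqref{eq:xi}. This gives \eqref{eq:D2}. Finally, averaging \eqref{eq:taylor} over $u$ and using $\varsigma\theta=\ell-\theta$, we get
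\[
\Delta_{\{l\}}=-\theta Q_l\sigma_v^l+\ell(Q_l-m_l)(\sigma_v^l-m_l)+O(\theta^2|m_l|),
\]
which implies \eqref{eq:D1}.
\end{proof}

\section{Vanishing of the odd overlaps: proof of Theorem \ref{thm:main}}\label{sec:odd}

\subsection{Proof of Proposition \ref{prop:odd}}
Every subsequence has a further one along which the countably many bounded expectations considered below all converge. We work along such a subsequence, and set
\[
\rho_k:=\lim_n\|Q_{[k]}\|,\qquad\rho:=\sup_{k\text{ odd}}2^{-k}\rho_k,\qquad\alpha:=\lim_n\|m_1\|,\qquad\delta:=\lim_n\|m_1-Q_1\| .
\]
These numbers are finite, and it suffices to prove that
\[
\cE:=\theta\delta+\theta^2\alpha+\theta^3\rho
\]
is zero. All series below are dominated by geometric ones uniformly in $n$, so their limits may be taken term by term.

\medskip\noindent{\bf Step I.} The two magnetizations are close.\\
Take $\Psi=m_1-Q_1$. Applying parts (b), (c) and again (b) of Lemma \ref{lem:cavity},
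\[
\E\la\Psi m_1\ra=\E\Av_v\Av_u\la\Psi\sigma_v^1\ra_\sbb+o(1).
\]
Expand the right side by \eqref{eq:expand} with $r=1$. The term $A=\emptyset$ is $\E\la\Psi Q_1\ra+o(1)$. For each $j\ge1$ there are two sets $A$ of size $j$, both with $|c_1(A)|=1$, and by \eqref{eq:xi},
\[
\big|\Av_v\Av_u[\sigma_v^1\xi_\sbb^A]\big|\le\theta^j\,|Q_A\,Q_{A\triangle\{1\}}|+(C\theta)^j\sum_{l\in A}|m_l| .
\]
For $j=1$, the limiting norm of $Q_AQ_{A\triangle\{1\}}$ is at most $\rho_1$. For $j\ge2$, one of $A$ and $A\triangle\{1\}$ has an odd size not exceeding $j+1$, so this norm is at most $2^{j+1}\rho$. By Cauchy--Schwarz,
\[
\delta^2\le C\delta\,(\theta\rho_1+\theta\alpha+\theta^2\rho).
\]
Since $\alpha\le\rho_1+\delta$ and $\theta$ is small, we obtain $\delta\le C(\theta\rho_1+\theta^2\rho)$, and therefore
\begin{equation}\label{eq:step1}
\cE\le C(\theta^2\rho_1+\theta^3\rho).
\end{equation}

\medskip\noindent{\bf Step II.} Biasing the edges of the root.\\
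Fix an odd $k$ and let $F:=Q_{[k]}\sigma_o^{[k]}$. By Lemma \ref{lem:cavity}(b),
\[
\|Q_{[k]}\|^2=\E[\la F\ra\mid\tau_1=\sa]+o(1).
\]
Under this conditioning $\tau_2,\dots,\tau_d$ are asymptotically independent, each with the law $\pi$ of an edge label. Let $\pi'$ be obtained from $\pi$ by moving the mass $p$ of $\sbb$ to $\sss$. If all of $\tau_2,\dots,\tau_d$ had the law $\pi'$, the expectation would be $o(1)$, by Lemma \ref{lem:cavity}(d). We pass from $\pi'$ to $\pi$ one coordinate at a time.

For $2\le i\le d$, let $\E^{(i)}$ be the mixture of the $\E^\tau$ in which $\tau_1=\tau_i=\sa$, while the other $\tau_j$ are independent, with law $\pi$ for $j<i$ and law $\pi'$ for $j>i$. Lemma \ref{lem:cavity}(c) gives
\begin{equation}\label{eq:telescope}
\|Q_{[k]}\|^2=p\sum_{i=2}^d\E^{(i)}\Av_u\big[\la F\ra_\sbb-\la F\ra_\sss\big]+o(1).
\end{equation}
Constants cancel in this difference, so we may replace $F$ by $\tilde F:=F-\la F\ra$.

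Put $Y_l:=Q_l\sigma_o^l$. Define $R_{\{l\}}:=\Delta_{\{l\}}+\theta Y_l$, and $R_A:=\Delta_A$ for $|A|\ge2$. Since $\la\tilde FY_{k+1}\ra=0$, the expansion \eqref{eq:expand} reads
\begin{equation}\label{eq:onestep}
\Av_u\big[\la F\ra_\sbb-\la F\ra_\sss\big]=-\theta\sum_{l=1}^k\la\tilde FY_l\ra+\sum_{A\ne\emptyset}c_k(A)\la\tilde FR_A\ra .
\end{equation}
Lemma \ref{lem:terms} bounds each $|R_A|$ by a bulk observable. By Lemma \ref{lem:cavity}(a), the limiting norm of that observable is the same under $\E^{(i)}$ as under $\E$. It is at most
\[
C(\theta\delta+\theta^2\alpha)\ \text{ if }|A|=1,\qquad
(2\theta)^j\rho\,{\bf1}\{j\ge3\}+j(C\theta)^j\alpha\ \text{ if }|A|=j\ge2 .
\]
For small $\theta$, both expressions are at most $C\,5^{-|A|}\cE$. By \eqref{eq:expand} and Cauchy--Schwarz, we conclude that
\begin{equation}\label{eq:rem}
\limsup_n\Big|\E^{(i)}\sum_{A\ne\emptyset}c_k(A)\la\tilde FR_A\ra\Big|\le C(3/2)^k\,\cE\,\lim_n\big(\E^{(i)}\la\tilde F^2\ra\big)^{1/2}.
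\end{equation}

\medskip\noindent{\bf Step III.} The first order term is a variance.\\
Define
\[
V_i:=\lim_n\E^{(i)}\big[\la Y_1^2\ra-\la Y_1\ra^2\big],\qquad X:=p\sum_{i=2}^dV_i .
\]
By Cauchy--Schwarz, $p\sum_i\sqrt{V_i}\le\sqrt{dX}$.

For $k=1$ we have $F=Y_1$. The first term in \eqref{eq:onestep} then contributes $-\theta V_i$, and the last factor in \eqref{eq:rem} is $\sqrt{V_i}$. So \eqref{eq:telescope} yields
\[
\rho_1^2+\theta X\le C\cE\sqrt{dX}.
\]
Dropping the term $\rho_1^2$ gives the first of the following bounds, and maximizing $C\cE\sqrt{dX}-\theta X$ over $X\ge0$ gives the second:
\begin{equation}\label{eq:step3}
\theta\sqrt{dX}\le Cd\,\cE,\qquad\qquad\rho_1\le C\sqrt{d/\theta}\;\cE .
\end{equation}

\medskip\noindent{\bf Step IV.} Closing the inequalities.\\
Let $k$ be any odd integer. As $\la\tilde F^2\ra\le\la Q_{[k]}^2\ra$, Lemma \ref{lem:cavity}(a) shows that $\lim_n\E^{(i)}\la\tilde F^2\ra\le\rho_k^2$. The variables $Y_l-\la Y_l\ra$ are orthogonal under $\la\cdot\ra$, and $\tilde F$ is centered. Hence
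\[
\limsup_n\Big|\E^{(i)}\sum_{l=1}^k\la\tilde FY_l\ra\Big|\le\rho_k\sqrt{kV_i}.
\]
Inserting this and \eqref{eq:rem} into \eqref{eq:telescope}, and then using \eqref{eq:step3}, we get
\[
\rho_k^2\le\rho_k\Big[\sqrt k\,\theta\sqrt{dX}+Cd\,(3/2)^k\cE\Big]\le C\,2^kd\,\cE\,\rho_k .
\]
Thus $\rho\le Cd\,\cE$. Combining this with \eqref{eq:step1} and the second bound in \eqref{eq:step3},
\[
\cE\le C\big(\sqrt{d\theta^3}+d\theta^3\big)\cE\le C\big(\sqrt{c_0}+c_0\big)\cE .
\]
For small enough $c_0$ this forces $\cE=0$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
The case $\beta=0$ is trivial, so let $\beta>0$. We first show that the interpolation does not change the free energy.

Let $Z^x$ be the partition function obtained by giving the label $x$ to the edge at $(o,1)$. The $dn/2$ labels are independent, so by symmetry
\[
\Lambda_n'(\lambda)=\frac d2(1-\vep)\,\E\big[\log Z^\sbb-\log Z^\sss\big].
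\]
This derivative is bounded uniformly in $n$ and $\lambda$. For $\lambda\in(0,1)$, arguing as in Lemma \ref{lem:cavity}(c) and expanding the logarithm,
\begin{align*}
\E\big[\log Z^\sbb-\log Z^\sss\big]&=\E\big[\Av_u\big(\log\la1+\xi_\sbb\ra-\log\la1+\xi_\sss\ra\big)\,\big|\,\tau_1=\sa\big]+o(1)\\
&=\sum_{j\ge1}\frac{(-1)^{j+1}}j\,\E\big[\la\Delta_{[j]}\ra\,\big|\,\tau_1=\sa\big]+o(1).
\end{align*}
Each term tends to zero, by \eqref{eq:D2}, Lemma \ref{lem:cavity}(a) and Proposition \ref{prop:odd}. By dominated convergence, for both values of $\varsigma$ and every $\vep\in(0,1)$,
\begin{equation}\label{eq:flat}
\Lambda_n(1-\vep)-\Lambda_n(0)\longrightarrow0 .
\end{equation}

We now compare the two endpoints with our three models, defined for the moment on the configuration model. Recall that $e^{\beta y}=(1+\theta y)\cosh\beta$ for $y=\pm1$. For $\dagger\in\{{\rm bal},{\rm af},{\rm sg}\}$, set
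\[
\Lambda_n^\dagger:=\frac1n\E\log Z_n^\dagger(\beta)-\frac d2\log\cosh\beta .
\]
At $\lambda=0$ there is no penalty, so restoring the absent edges gives $\Lambda_n(0)=\Lambda_n^{\rm sg}+O(d\vep)$.

At $\lambda=1-\vep$, with probability $1-o(1)$ at most $2\vep dn$ edges are not biased. On this event and for small $\vep$, uniformly in $\sigma$,
\begin{equation}\label{eq:close}
\prod_{e=uv}\frac{1+\theta J_e\sigma_u\sigma_v}{1+\varsigma\theta\sigma_u\sigma_v}=e^{O(d\vep n)},\qquad
\Big|m(\sigma)-\frac1n\sum_v\sigma_v\Big|\le C\vep .
\end{equation}
For $\varsigma=-1$ this shows that $\Lambda_n(1-\vep)=\Lambda_n^{\rm af}+O(d\vep)+o(1)$.

Let $\varsigma=1$. By \eqref{eq:close}, the penalty of a balanced configuration is $e^{-O(d\vep n)}$, so
\[
\Lambda_n^{\rm bal}\le\Lambda_n(1-\vep)+Cd\vep+o(1).
\]
Conversely, by Proposition \ref{prop:odd}, with probability $1-o(1)$ the configurations with $|m|\le\vep$ contribute at least half of $Z$. By \eqref{eq:close}, each of them can be made balanced by flipping at most $C\vep n$ spins. This changes the product over the edges by a factor $e^{O(d\vep n)}$. Each balanced configuration is reached at most $e^{n{\sf h}(C\vep)}$ times, where ${\sf h}$ is the binary entropy function. Since the penalty is at most one,
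\[
\Lambda_n^{\rm bal}\ge\Lambda_n(1-\vep)-Cd\vep-{\sf h}(C\vep)-o(1).
\]
Using \eqref{eq:flat} and letting $\vep\downarrow0$, we see that $\Lambda_n^{\rm bal}$, $\Lambda_n^{\rm af}$ and $\Lambda_n^{\rm sg}$ differ by $o(1)$.

Each $\log Z_n^\dagger$ changes by $O(\beta)$ when two edges are switched or one sign is reversed. By Azuma's inequality, $n^{-1}\log Z_n^\dagger$ is therefore within $o(1)$ of its mean with probability $1-o(1)$. The configuration model is simple with probability bounded away from zero, and given this it has the law of $\G_n$ (see \cite{Wor} for both steps). The theorem now follows from Proposition \ref{prop:af}. \qed

\section{Low temperature entropy: proof of Theorem \ref{thm:cuts}}\label{sec:entropy}

To pass to zero temperature we need the following bound on the Shannon entropy $H$ of the spin glass.

\begin{prop}\label{prop:entropy}
Let $\G$ be a simple $d$-regular graph on $n$ vertices, $d\ge3$, whose least adjacency eigenvalue is at least $-3\sqrt d$. Let $J$ be independent uniform signs and $0<\beta\le1$. Then
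\[
\frac1n\E H\big(\mu_\G^{\beta,J}\big)\le C\Big(\frac{\log^3d}{d\beta^2}+\frac{\log d}{\sqrt d}\Big).
\]
\end{prop}

Its proof starts from an estimate for a single edge. We write $I$ for mutual information.

\begin{lem}\label{lem:edge}
In the setting of Proposition \ref{prop:entropy}, let $uv$ be an edge, let $W$ be a set of vertices not containing $u$ or $v$, and let $\sigma$ have the law $\mu_\G^{\beta,J}$. Then
\[
\E\,I(\sigma_u;\sigma_v\mid\sigma_W)\ge c\beta^2\,\E\big[\Var(\sigma_u\mid\sigma_W)\Var(\sigma_v\mid\sigma_W)\big].
\]
Here the information and the variances are computed given $J$.
\end{lem}

\begin{proof}
Let $P$ be a positive law on $\{-1,1\}^2$ whose marginals have variances $v_1,v_2$, and let $P'$ be the product of its marginals. Suppose that
\[
\kappa:=\log\frac{P(1,1)P(-1,-1)}{P(1,-1)P(-1,1)}
\]
satisfies $|\kappa|\ge4\beta$. The corresponding quantity for $P'$ is zero, so $|\log(P(x)/P'(x))|\ge\beta$ at one of the four points $x$. Also $P'(x)\ge v_1v_2/16$. Relative entropy dominates $\sum(\sqrt P-\sqrt{P'})^2$, so the mutual information of $P$ is at least
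\begin{equation}\label{eq:table}
P'(x)\big(1-e^{-\beta/2}\big)^2\ge c\beta^2v_1v_2 .
\end{equation}

Now fix all signs other than $J_{uv}$, and fix the value of $\sigma_W$. The conditional law of $(\sigma_u,\sigma_v)$ has $\kappa=\kappa_0+4\beta J_{uv}$, where $\kappa_0$ does not depend on $J_{uv}$. Hence \eqref{eq:table} holds for at least one of the two values of $J_{uv}$. Reversing $J_{uv}$ changes the probability of the given value of $\sigma_W$, and each of the two conditional variances, by a factor of at most $e^{8\beta}\le e^8$. Summing over $J_{uv}$ and $\sigma_W$, and averaging over the other signs, completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:entropy}]
Let $U$ contain each vertex independently with probability $t$. Entropies and variances below are computed given $J$ and $U$. Put
\[
h(t):=\frac1n\sum_v\E H(\sigma_v\mid\sigma_{U\setminus v}),\qquad\chi(t):=\frac1n\sum_v\E\Var(\sigma_v\mid\sigma_{U\setminus v}).
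\]
Differentiating the polynomial $t\mapsto\E H(\sigma_U)$ once and twice gives
\begin{equation}\label{eq:chain}
\frac1n\E H(\sigma)=\int_0^1h(t)\,dt,\qquad-h'(t)=\frac1n\sum_{u\ne v}\E I(\sigma_u;\sigma_v\mid\sigma_{U\setminus\{u,v\}}).
\end{equation}
In particular $h$ is non-increasing.

Let $x_v:=\Var(\sigma_v\mid\sigma_U)\in[0,1]$, and let $\bar x$ be the average of the $x_v$. Since $x_v=0$ for $v\in U$, we have $\E\bar x=(1-t)\chi(t)$. For the same reason,
\[
x_ux_v\le\Var(\sigma_u\mid\sigma_{U\setminus\{u,v\}})\Var(\sigma_v\mid\sigma_{U\setminus\{u,v\}}).
\]
The eigenvalue assumption bounds the sum of $x_ux_v$ over ordered adjacent pairs from below by $n(d\bar x^2-3\sqrt d\,\bar x)$. Keeping only adjacent pairs in \eqref{eq:chain}, and using Lemma \ref{lem:edge} and Jensen's inequality, we obtain
\begin{equation}\label{eq:ode}
-h'(t)\ge c\beta^2\Big[d(1-t)^2\chi(t)^2-3\sqrt d\,(1-t)\chi(t)\Big].
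\end{equation}

The less likely value of a spin with variance $y$ has probability at most $y/2$. By concavity,
\[
h\le{\sf h}(\chi/2)\le\tfrac\chi2\log(2e/\chi).
\]
Put $L:=\log d$ and $h_0:=C_1L/\sqrt d$, with $C_1$ a large universal constant. If $h(t)\ge h_0$, the last display first gives $\chi(t)\ge1/d$, and then $\chi(t)\ge c\,h(t)/L\ge12/\sqrt d$. If also $t\le1/2$, the bracket in \eqref{eq:ode} is at least $d\chi(t)^2/8$, so that
\[
-h'(t)\ge c\,\frac{d\beta^2}{L^2}\,h(t)^2 .
\]
As $h$ is non-increasing and $h\le1$, integrating this inequality shows that
\[
h(t)\le h_0+\min\Big\{1,\frac{CL^2}{d\beta^2t}\Big\},\qquad0<t\le\tfrac12 .
\]
Since $d\beta^2\le d$, it follows that $\int_0^1h\le2\int_0^{1/2}h\le h_0+CL^3/(d\beta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cuts}]
For $T>0$ and $\dagger\in\{{\rm bal},{\rm af},{\rm sg}\}$, put $f_n^\dagger(T):=\frac Tn\log Z_n^\dagger(1/T)$. This function is convex and non-decreasing in $T$, and its derivative is the entropy per vertex. Its limit $e_n^\dagger$ as $T\downarrow0$ therefore satisfies
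\begin{equation}\label{eq:sandwich}
2f_n^\dagger(T)-f_n^\dagger(2T)\le e_n^\dagger\le f_n^\dagger(T).
\end{equation}
Moreover,
\[
e_n^{\rm bal}=\frac d2-\frac2n{\sf MinBis}(\G_n),\qquad e_n^{\rm af}=\frac2n{\sf MaxCut}(\G_n)-\frac d2 .
\]

Take $T:=(d/c_0)^{1/3}$. Theorem \ref{thm:main} applies at $\beta=1/T$ and at $\beta=1/(2T)$. At each of these two temperatures, the three $f_n^\dagger$ converge in probability to a common limit, which we denote by $f(T)$ and $f(2T)$. By \eqref{eq:sandwich}, with probability $1-o(1)$,
\[
|e_n^{\rm af}-e_n^{\rm bal}|\le f(2T)-f(T)+o(1).
\]

By Friedman's theorem \cite{Fr}, the least eigenvalue of $\G_n$ exceeds $-3\sqrt d$ with probability $1-o(1)$. Convexity of $f_n^{\rm sg}$ and Proposition \ref{prop:entropy} then give
\[
f(2T)-f(T)\le T\limsup_n\frac1n\E H\big(\mu_{\G_n}^{1/(2T),J}\big)\le C\Big(\frac{T^3\log^3d}d+\frac{T\log d}{\sqrt d}\Big)\le C\log^3d .
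\]
Since $\frac n2(e_n^{\rm af}-e_n^{\rm bal})={\sf MinBis}(\G_n)+{\sf MaxCut}(\G_n)-|E_n|$, the theorem follows.
\end{proof}

\section{The half-ordered Potts state: proof of Corollary \ref{cor:potts}}\label{sec:potts}

Fix the set $S$ of vertices of color $1$, with $|S|=n/2$, and write $e(S)$ for the number of edges that it spans. Summing over the bonds inside $S$ gives $(1+w)^{e(S)}$. A bond configuration $\eta$ on $S^c$ has $n/2-|\eta|+{\rm cyc}(\eta)$ clusters, where ${\rm cyc}(\eta)$ is the dimension of its cycle space. Each cluster takes one of $q-1$ colors. Hence the part of $\mathcal M_n$ with this $S$ has total weight
\begin{equation}\label{eq:rank2}
\big(e^B(q-1)\big)^{n/2}(1+w)^{e(S)}\Big(1+\frac w{q-1}\Big)^{e(S^c)}\,\Xi_S .
\end{equation}
Here $\Xi_S$ is the expectation of $(q-1)^{{\rm cyc}(\eta)}$ on the event that all clusters have at most $\sqrt n$ vertices, under bond percolation on $S^c$ with parameter $p':=w/(w+q-1)$.

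We claim that $\Xi_S=e^{o(n)}$ uniformly in $S$, with probability $1-o(1)$. By assumption $(d-1)p'<1$. Comparison with a subcritical branching process shows that cluster sizes have exponential tails, so $\Xi_S\ge1/2$ for large $n$.

For the upper bound, fix $\gamma>0$. By the usual first moment bounds, with probability $1-o(1)$ every set of $s\le\sqrt n$ vertices of $\G_n$ spans at most $(1+\gamma)s$ edges, and $\G_n$ has $o(n)$ cycles of length at most $1/\gamma$. A cluster with $s\le\sqrt n$ vertices then contributes at most $\gamma s+1$ to ${\rm cyc}(\eta)$, and at most $\gamma n+o(n)$ clusters contain a cycle. Thus ${\rm cyc}(\eta)\le2\gamma n+o(n)$. As $\gamma$ is arbitrary, the claim follows.

Let $\sigma$ be the balanced Ising configuration that equals $1$ exactly on $S$. Since $\G_n$ is regular,
\[
e(S)=e(S^c)=\frac14\Big(\frac{dn}2+\sum_{uv\in E_n}\sigma_u\sigma_v\Big).
\]
Summing \eqref{eq:rank2} over $S$, the weight of $\mathcal M_n$ is therefore
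\[
e^{o(n)}\big(e^B(q-1)\big)^{n/2}e^{\beta_*dn/2}\,Z_n^{\rm bal}(\beta_*).
\]
Dividing by the total weight $e^{n\widehat\Phi+o(n)}$ and applying Theorem \ref{thm:main} completes the proof. \qed

\end{document}
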